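\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\title{Inviscid limit of point vortices for viscous quasi-geostrophic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Point vortex dynamics is known to be the vanishing viscosity limit of the planar Navier-Stokes equations with Dirac masses as initial vorticity \cite{Ga}. We prove the corresponding result for the surface quasi-geostrophic equation, for its whole family of generalizations, and for the three-dimensional quasi-geostrophic equation. For these models Dirac masses are supercritical data. The intensities are arbitrary, the result holds up to the first collision, and the rate of convergence to a sum of Gaussians is optimal.
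\end{abstract}

\section*{Introduction}

We study the motion of concentrated vortices under the equation
\begin{equation}\label{eq}
\partial_t\theta+u\cdot\nabla\theta=\nu\Delta\theta ,\qquad
u=K*\theta ,\qquad K=J\nabla k ,\qquad k(x)=|x|^{-s},
\end{equation}
in $\R^d$, where $d\in\{2,3\}$, $0<s<2$ and $0<\nu\le1$. Here $Jx=(-x_2,x_1)$ if $d=2$ and $Jx=(-x_2,x_1,0)$ if $d=3$. Convolution with $K$ is taken in the principal value sense. Up to a constant factor in $\theta$, the case $d=2$ is the generalized surface quasi-geostrophic equation, and $s=1$ is the SQG equation itself. The case $d=3$, $s=1$ is the quasi-geostrophic equation for potential vorticity, with isotropic diffusion.

When $\nu=0$, a measure $\sum_{i=1}^N\alpha_i\delta_{z_i(t)}$, with $\alpha_i\in\R\setminus\{0\}$, formally solves \eqref{eq} if
\begin{equation}\label{pv}
z_i'=\sum_{j\ne i}\alpha_jK(z_i-z_j),\qquad z_i(0)=x_i .
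\end{equation}
This discards the infinite velocity that each vortex induces on itself, so \eqref{pv} needs a justification.

For the Euler kernel, $d=2$ and $k=-\log|x|$, two justifications are available. Marchioro and Pulvirenti \cite{MP} showed that concentrated inviscid solutions stay concentrated near the trajectories of \eqref{pv}; see \cite{Mar,CS} for viscous versions. Gallay \cite{Ga} started from the Dirac masses themselves, for which the Navier-Stokes equations are well posed \cite{GG}. He proved that the vorticity stays within $O(\nu t)$, in $L^1$, of a sum of Gaussians that follow \eqref{pv} in the limit $\nu\to0$. T.\,T.~Nguyen \cite{Ng} recently gave a proof of this estimate without asymptotic expansions.

Much less is known for \eqref{eq}. The inviscid approach has been carried out in \cite{GR,Ro,CGM} for planar kernels less singular than that of SQG, and some rigid motions of \eqref{pv} have been desingularized \cite{Ao}. The general justification of the SQG point vortex system is described in \cite{GCR} as only partially achieved. To our knowledge, no analogue of Gallay's theorem has been obtained for any $s>0$. We prove it here for all $0<s<2$.

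The difficulty is visible in the scaling. At time $t$ a vortex has a core of radius
\[
\eps=\eps(t)=\sqrt{\nu t},
\]
and the Reynolds number of this core is
\[
R_i=\alpha_i\,t\,\eps^{-2-s}=\alpha_i\,\nu^{-1-s/2}\,t^{-s/2}.
\]
For the Navier-Stokes equations this number is constant in time. Here it diverges as $t\to0$, even for fixed $\nu$. Moreover $K$ is not locally integrable when $s\geq d-1$.

We work with the following solutions. Let $x_1,\dots,x_N$ be distinct. A \emph{vortex solution} is a function $\theta=\sum_i\alpha_i\rho_i$, where the $\rho_i$ are probability densities, of class $C^1$ in $t>0$ with values in the Schwartz space, such that
\begin{equation}\label{sys}
\partial_t\rho_i+u\cdot\nabla\rho_i=\nu\Delta\rho_i ,\qquad u=\sum_j\alpha_jK*\rho_j ,
\end{equation}
and such that, for some $\beta>0$ and every integer $n\geq1$,
\begin{equation}\label{class}
\int|x-x_i|^n\rho_i(t,x)\,dx=O(t^{\beta n})\qquad\text{as }t\to0 .
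\end{equation}
Such a $\theta$ solves \eqref{eq} with initial data $\sum_i\alpha_i\delta_{x_i}$. We denote the centres of mass and the heat kernel by
\[
Z_i(t)=\int x\,\rho_i(t,x)\,dx ,\qquad g_\sigma(x)=(4\pi\sigma)^{-d/2}e^{-|x|^2/4\sigma}.
\]

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, $0<s<2$ and $\alpha_1,\dots,\alpha_N\in\R\setminus\{0\}$.
\begin{enumerate}
\item Let $0<\nu\le1$. For $\eta>0$, let $(\rho_i^\eta)$ solve \eqref{sys} with initial data arbitrary smooth probability densities supported in the balls $B(x_i,\eta)$. Every sequence $\eta\to0$ has a subsequence along which $\sum_i\alpha_i\rho_i^\eta$ converges to a vortex solution, in the Schwartz space and locally uniformly in $t>0$.
\item Let $0<\delta\le1$. There exists $C\ge1$, depending only on $d,s,\delta$ and the $\alpha_i$, with the following property. Assume that the solution of \eqref{pv} satisfies $|z_i-z_j|\ge5\delta$ on $[0,T]$ for $i\neq j$, and that $\nu\le C^{-1}e^{-CT}$. Then every vortex solution satisfies, for $0<t\le T$,
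\begin{align}
\Big\|\theta(t)-\sum_i\alpha_i\,g_{\nu t}(\cdot-Z_i(t))\Big\|_{L^1}&\le Ce^{Ct}(\nu t)^{1+s/2},\label{est1}\\
|Z_i(t)-z_i(t)|&\le Ce^{Ct}\,\nu t .\label{est2}
\end{align}
\end{enumerate}
\end{theorem}

A few remarks are in order.
\begin{enumerate}
\item As $\nu\to0$, $\theta(t)$ converges weakly to $\sum_i\alpha_i\delta_{z_i(t)}$ at every time before the first collision. No sign or smallness condition is placed on the $\alpha_i$. If the vortices stay uniformly separated, the estimates hold up to times of order $|\log\nu|$.
\item The power of $\nu$ in \eqref{est1} is optimal as soon as some vortex feels a strain (Theorem~\ref{opt}). Setting $s=0$ formally gives the rate of \cite{Ga}.
\item We do not prove that vortex solutions are unique. The estimates hold for all of them, hence for every limit of regularizations that keep the sign of each vortex.
\end{enumerate}

The proof uses self-similar variables around each vortex. In these variables the self-interaction does not contribute to the entropy relative to the Gaussian, whatever the Reynolds number; this idea is due to Gallay and Wayne \cite{GW}. The strain created by the other vortices does contribute, at order one. We cancel it by adding to the entropy a linear functional that solves an adjoint equation for the linearized self-interaction. For the Navier-Stokes equations, such an adjoint equation was combined with entropy and Fisher information in \cite{Ng}. There the tails are controlled by a Gaussian supersolution built from a bound on the velocity. For singular kernels the Fisher information no longer bounds the velocity. We use instead two polynomial moments, on which the self-interaction acts only quadratically in the perturbation and can be symmetrized.

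Section~1 contains a priori bounds, entropy inequalities and estimates on the field created by the other vortices. The adjoint equation is solved in Section~2. Section~3 gives the moment and entropy estimates, and Section~4 the proofs of the theorems.

We write $\|\cdot\|_p$ for the $L^p$ norm and $\jx=(1+|\xi|^2)^{1/2}$. Constants $C$, and those implied by $\lesssim$, depend only on $d,s,\delta$, the $\alpha_i$ and the exponents and weights involved, unless otherwise stated.

\section{Preliminaries}

The kernel $K$ is odd, $x\cdot K(x)=0$ and $|K(x)|\lesssim|x|^{-1-s}$. Hence we have the symmetrization formula familiar from the Euler equations \cite{Sc}: if $h$ is a Schwartz function and $\varphi\in C^2$ has polynomially bounded derivatives, then
\begin{equation}\label{sym}
\int h\,(K*h)\cdot\nabla\varphi=\frac12\iint h(x)h(y)\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot K(x-y)\,dx\,dy .
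\end{equation}
This expression vanishes if $\varphi$ is linear or $\varphi=|x|^2$.

\subsection{Smooth solutions}

\begin{prop}\label{smooth}
There exists $n_*\geq1$ such that any probability densities solving \eqref{sys} in the Schwartz class for $t>0$ satisfy
\begin{equation}\label{apriori}
\|\rho_i(t)\|_\infty\lesssim(\nu t)^{-d/2},\qquad
\|\nabla\rho_i(t)\|_\infty\lesssim\big(\nu\min(t,1)\big)^{-n_*}.
\end{equation}
\end{prop}

\begin{proof}
The first bound is Nash's estimate, which holds for any divergence-free drift (see \cite{CL}).

For the second, fix $\gamma\in(0,1)$ with $\gamma>1+s-d$. Since $K$ is odd,
\begin{equation}\label{uinf}
\|K*\rho\|_\infty\lesssim\|\rho\|_1+\|\rho\|_\infty^{1-\gamma}\|\nabla\rho\|_\infty^{\gamma}.
\end{equation}
Let $h\le\frac12\min(t,1)$ and $t'=t-h$. On $[t',t]$ the $\rho_i$ are bounded by $M=C(\nu\min(t,1))^{-d/2}\ge1$. The function
\[
y(\tau)=M^{-1}\sup_{t'\le\sigma\le\tau}\big(\nu(\sigma-t')\big)^{1/2}\sum_i\|\nabla\rho_i(\sigma)\|_\infty
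\]
is continuous and vanishes at $t'$. Duhamel's formula and \eqref{uinf} give
\[
y\lesssim1+M\nu^{-1}h^{(1-\gamma)/2}(1+y)^{1+\gamma}\qquad\text{on }[t',t].
\]
We can choose $h$ bounded below by a constant times a power of $\nu\min(t,1)$ and such that $M\nu^{-1}h^{(1-\gamma)/2}$ is small. Then $y\lesssim1$ by continuity, so $\|\nabla\rho_i(t)\|_\infty\lesssim M(\nu h)^{-1/2}$.
\end{proof}

By \eqref{uinf}, system \eqref{sys} is locally well posed in $L^1\cap W^{1,\infty}$, and the argument above makes the solutions global. Since $u$ loses less than one derivative with respect to the $\rho_j$, parabolic regularity bounds all higher derivatives in terms of \eqref{apriori} for $t>0$. Since $u$ is bounded, polynomial moments propagate. In particular, smooth compactly supported data give global Schwartz solutions, which are positive for $t>0$.

\subsection{Entropy inequalities}

Let $G=g_1$. For a positive Schwartz probability density $f$, set $w=f-G$ and
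\[
H=\int f\log\frac fG ,\qquad I=\int f\,\Big|\nabla\log\frac fG\Big|^2 .
\]
We use the classical bound $\int(\sqrt f-\sqrt G)^2\le H$ and the logarithmic Sobolev inequality $H\le I$ of \cite{Gr}.

\begin{prop}\label{ent}
Assume $\|f\|_\infty\lesssim1$. Let $a\ge0$ and $Y\geq\int f\jx^{4a}$. Then
\begin{gather}
\|w\|_1+\|w\|_2\lesssim\sqrt H ,\qquad \int|w||\xi|^2\lesssim\sqrt I+I ,\label{e1}\\
\|k*|w|\|_\infty\lesssim\min(1,\sqrt I) ,\label{e2}\\
\int|w|\jx^a\lesssim\sqrt H\,\big(1+(HY)^{1/4}\big),\label{e3}\\
\int\jx^a|w|\;(k*|w|)\lesssim H+(HY)^{1/4}I .\label{e4}
\end{gather}
\end{prop}

\begin{proof}
Let $q=\sqrt f-\sqrt G$. Then $|w|\le2\sqrt G|q|+q^2$ and $w^2\lesssim q^2$, which gives the first part of \eqref{e1}. The Gaussian Hardy inequality
$\int|\xi|^2v^2G\lesssim\int(v^2+|\nabla v|^2)G$, applied to $v=\sqrt{f/G}-1$, gives $\int|\xi|^2q^2\lesssim I$. The second part of \eqref{e1} follows.

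Since $\nabla w=f\,\nabla\log(f/G)-\frac12\xi w$, we also get $\|w\|_{H^1}\lesssim\sqrt I$. The function $k$ belongs to $L^r+L^\infty$ for some $r>1$, and one can take $r=6/5$ if $d=3$. Sobolev's embedding then gives $\|k*|w|\|_\infty\lesssim\sqrt I$. The other bound in \eqref{e2} holds because $\|w\|_1+\|w\|_\infty\lesssim1$.

Finally write $\jx^a|w|\le v_1+v_2$ with $v_1=2\jx^a\sqrt G|q|$ and $v_2=\jx^aq^2$. By H\"older's inequality,
\[
\|v_1\|_1+\|v_1\|_2\lesssim\sqrt H ,\qquad\|v_2\|_1\lesssim H^{3/4}Y^{1/4}.
\]
This proves \eqref{e3}. As $k\in L^1+L^\infty$, Young's inequality and \eqref{e1} give $\int v_1\,(k*|w|)\lesssim H$. By \eqref{e2}, $\int v_2\,(k*|w|)\lesssim H^{3/4}Y^{1/4}\sqrt I\le(HY)^{1/4}I$.
\end{proof}

\subsection{The field of the other vortices}

Let $F_i=\sum_{j\ne i}\alpha_jK*\rho_j$. By \eqref{sym},
\begin{equation}\label{Z}
Z_i'=\int\rho_iF_i .
\end{equation}
Use a smooth radial cut-off to write $k=k^\flat+k^\sharp$, where $k^\sharp$ is supported in $B(0,\delta)$ and $k^\flat$ is smooth and bounded with all its derivatives. We split $K=K^\flat+K^\sharp$ and $F_i=F_i^\flat+F_i^\sharp$ accordingly. The field $F_i^\flat$ is divergence-free, and it is bounded with all its derivatives independently of the $\rho_j$.

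The singular part is controlled by the mass of the tails. For $n\geq1$, set
\[
m=\sum_j\int_{|x-Z_j|\geq\delta}\rho_j ,\qquad
S_n=\sum_i\Big(\|F_i^\sharp\|_{L^\infty(B(Z_i,\delta))}+\|F_i^\sharp\|_{L^n(\rho_i)}\Big).
\]

\begin{prop}\label{sing}
Let $\kappa=\frac{d-s}{d+1}$. If $|Z_i-Z_j|\ge3\delta$ for all $i\ne j$, then
\[
S_n\lesssim\big(\nu\min(t,1)\big)^{-n_*}\big(m^\kappa+m^{1/n}\big).
\]
\end{prop}

\begin{proof}
Let $\Lambda=1+\sum_j\|\nabla\rho_j\|_\infty$. Since $K^\sharp$ is odd, $\|F_i^\sharp\|_\infty\lesssim\Lambda$. If $x\in B(Z_i,\delta)$ and $j\ne i$, the mass of $\rho_j$ in $B(x,\delta)$ is at most $m$. Cutting the convolution at distance $r$ gives
\[
|F_i^\sharp(x)|\lesssim r^{d-s}\Lambda+r^{-1-s}m .
\]
With $r=m^{1/(d+1)}$ this is $\lesssim\Lambda m^\kappa$. The complement of $B(Z_i,\delta)$ has $\rho_i$-measure at most $m$. We conclude by \eqref{apriori}.
\end{proof}

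\section{Adjoint equation}

Define $\Omega$ by $\nabla(k*G)=-\Omega\,\xi$. Since $k=c\int_0^\infty g_\sigma\,\sigma^{(d-s)/2-1}d\sigma$ for some $c>0$, we have
\[
\Omega(\xi)=\frac c2\int_0^\infty g_{1+\sigma}(\xi)\,\frac{\sigma^{(d-s)/2-1}}{1+\sigma}\,d\sigma .
\]
Thus $\Omega$ is radial, smooth with bounded derivatives, and bounded above and below by positive multiples of $\jx^{-2-s}$. Set
\[
D=J\xi\cdot\nabla ,\qquad\cA\varphi=\Omega\,\varphi-\tfrac12\,k*(G\varphi).
\]
In $L^2(G\,d\xi)$ the operator $\cA$ is symmetric and $D$ is skew-symmetric. They commute, because $D$ generates rotations. Since $G\xi=-2\nabla G$, $\cA$ annihilates linear functions.

Let $f=G+w$ be a Schwartz function, and let $\varphi$ be smooth with polynomially bounded derivatives. We have $K*G=-\Omega J\xi$, and an integration by parts gives
\[
\int G\,(K*w)\cdot\nabla\varphi=\frac12\int(k*w)\,G\,D\varphi .
\]
Hence
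\begin{equation}\label{lin}
\int f\,(K*f)\cdot\nabla\varphi=-\int w\,D\cA\varphi+\int w\,(K*w)\cdot\nabla\varphi .
\end{equation}

The next proposition inverts $\cA$. For the logarithmic kernel, the corresponding facts are in \cite{Mae,GS}.

\begin{prop}\label{adj}
There exist $b\geq0$ and a linear map $\cQ$, from polynomials of degree at most $5$ to smooth functions with polynomially bounded derivatives, such that $\varphi=\cQ p$ has the following properties.
\begin{enumerate}
\item $\cA\varphi-p$ is the sum of a radial function and a linear function.
\item $|\varphi|+|\nabla\varphi|+|\nabla^2\varphi|\lesssim\|p\|\,\jx^b$, where $\|\cdot\|$ is any norm on these polynomials.
\item $\int G\,\varphi\,\xi=0$ and $\int G\,\varphi\,Dp=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\cA=\Omega(1-\cT)$, with $\cT\varphi=(2\Omega)^{-1}k*(G\varphi)$. On $L^2(\Omega G\,d\xi)$, $\cT$ is unitarily equivalent to the operator on $L^2$ with kernel $\frac12\mu(\xi)k(\xi-\zeta)\mu(\zeta)$, where $\mu=\sqrt{G/\Omega}$. Since $\mu\in L^2\cap L^\infty$ and $k$ is locally integrable, $\cT$ is self-adjoint and compact. It commutes with the orthogonal group and fixes linear functions. Hence it preserves the orthogonal complement $V$ of the radial and linear functions.

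We claim that $1-\cT$ is injective on $V$. Let $\varphi\in V$ satisfy $\cT\varphi=\varphi$. Let $e$ be a unit vector and $\sigma$ the reflection across $e^\perp$. The function $\psi=\varphi-\varphi\circ\sigma$ is odd under $\sigma$, fixed by $\cT$, and orthogonal to $\xi\cdot e$. On odd functions, $\cT$ acts as an integral operator on the half-space $\Pi=\{\xi\cdot e>0\}$, with kernel
\[
\frac{\big(k(\xi-\zeta)-k(\xi-\sigma\zeta)\big)\,G(\zeta)}{2\,\Omega(\xi)}>0 .
\]
Let $\tilde\psi$ be the odd function equal to $|\psi|$ on $\Pi$. Then $\cT\tilde\psi-\tilde\psi\ge0$ on $\Pi$. This function is orthogonal to $\xi\cdot e$, so it vanishes. Equality forces $\psi$ to have constant sign on $\Pi$, and then $\psi=0$ by orthogonality. Thus $\varphi$ is invariant under all reflections. It is therefore radial, hence zero. By the Fredholm alternative, $1-\cT$ is invertible on $V$.

Subtract from $p$ its spherical average and a linear function, so that the resulting polynomial $\tilde p$ is orthogonal in $L^2(G\,d\xi)$ to radial and linear functions. Then $\tilde p/\Omega\in V$, and $\varphi=(1-\cT)^{-1}(\tilde p/\Omega)$ satisfies
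\begin{equation}\label{fix}
\varphi=\Omega^{-1}\big(\tilde p+\tfrac12\,k*(G\varphi)\big).
\end{equation}
We have $G\varphi\in L^1\cap L^2$. Since $\hat k$ is a multiple of $|\cdot|^{s-d}$, convolution with $k$ maps $L^1\cap H^r$ into $H^{r+d-s}+C_b^\infty$. As $G/\Omega$ is a Schwartz function, \eqref{fix} improves $G\varphi\in L^1\cap H^r$ to $G\varphi\in L^1\cap H^{r+d-s}$. By iteration, $k*(G\varphi)\in C_b^\infty$. By \eqref{fix}, all derivatives of $\varphi$ are polynomially bounded.

Finally subtract a linear function from $\varphi$ so that $\int G\varphi\,\xi=0$. This does not change $\cA\varphi$, and it defines $\cQ p$. Parts 1 and 2 follow, since $p$ ranges over a finite-dimensional space. The function $Dp-D\cA\varphi$ is linear, so $\int G\varphi\,Dp=\int G\varphi\,D\cA\varphi$. This vanishes because $D\cA$ is skew-symmetric.
\end{proof}

\section{Profile equation}

For a solution of \eqref{sys}, define the profiles
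\[
f_i(t,\xi)=\eps^d\rho_i(t,Z_i+\eps\xi),\qquad w_i=f_i-G .
\]
Let $H_i$ and $I_i$ be the entropy and Fisher information of $f_i$. We have $\int w_i=0$ and $\int\xi w_i=0$, and $\|f_i\|_\infty\lesssim1$ by \eqref{apriori}. The profiles solve
\begin{equation}\label{prof}
t\,\partial_tf_i+\big(R_i\,K*f_i+E_i\big)\cdot\nabla f_i=\cL f_i ,
\end{equation}
where
\[
\cL f=\Delta f+\tfrac12\operatorname{div}(\xi f),\qquad
E_i=\frac t\eps\big(F_i(Z_i+\eps\xi)-Z_i'\big).
\]
The drift is divergence-free, and \eqref{sym} vanishes for $\varphi=|\xi|^2$. Hence the Reynolds number drops out of the entropy identity:
\begin{equation}\label{Hid}
t\,H_i'+I_i=\frac12\int f_i\,\xi\cdot E_i .
\end{equation}
If $\varphi(t,\xi)$ is smooth with polynomially bounded derivatives, then \eqref{prof} and \eqref{lin} give
\begin{multline}\label{Cid}
t\frac d{dt}\int w_i\varphi=\int w_i\,(t\,\partial_t\varphi+\cL^*\varphi)+\int f_i\,E_i\cdot\nabla\varphi\\
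-R_i\int w_i\,D\cA\varphi+R_i\int w_i\,(K*w_i)\cdot\nabla\varphi ,
\end{multline}
where $\cL^*=\Delta-\frac12\xi\cdot\nabla$. We shall use several times that $\int G\,\xi\cdot v=0$ when $v$ is divergence-free and polynomially bounded.

\subsection{Moment estimate}

\begin{prop}\label{mom}
Let $n\ge2$ be even. Let $W\in C^2(\R^d)$ be nonnegative, radial and nondecreasing in $|x|$, with
\[
W\lesssim|x|^n,\qquad|\nabla W|\lesssim W^{1-1/n},\qquad|\nabla^2W|\lesssim W^{1-2/n}.
\]
Let $U=Z_i+\operatorname{supp}\nabla W$. Then the quantity
\[
B=\Big(\eps^n+\int\rho_i\,W(x-Z_i)\,dx\Big)^{2/n}
\]
satisfies
\begin{equation}\label{Bineq}
B'\lesssim\nu+\eps^{-s}\min(1,\sqrt{I_i})+\sqrt B\,\big\|(F_i-Z_i')\mathbf 1_U\big\|_{L^n(\rho_i)} .
\end{equation}
\end{prop}

\begin{proof}
Write $W$ and $g$ for $W(\cdot-Z_i)$ and $g_{\nu t}(\cdot-Z_i)$, and set $h=\rho_i-g$. We have
\[
\big(B^{n/2}\big)'=\frac n2\,\nu\,\eps^{n-2}+\nu\int\rho_i\Delta W+\int\rho_i(F_i-Z_i')\cdot\nabla W+\alpha_i\int\rho_i(K*\rho_i)\cdot\nabla W .
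\]
By H\"older's inequality, the first two terms are $\lesssim\nu B^{n/2-1}$. The third is $\lesssim B^{(n-1)/2}$ times the norm in \eqref{Bineq}.

Consider the last term. We have $(K*g)\cdot\nabla W=0$. Moreover $g\nabla W$ is the gradient of a rapidly decaying function, so $\int g\,(K*h)\cdot\nabla W=0$. The last integral therefore equals $\int h\,(K*h)\cdot\nabla W$. On a segment, $W$ is largest at an endpoint. So \eqref{sym} and \eqref{e2} bound this integral by a constant times
\[
\|k*|h|\|_\infty\int|h|\,W^{1-2/n}\lesssim\eps^{-s}\min(1,\sqrt{I_i})\,B^{n/2-1},
\]
where we used $|h|\le\rho_i+g$ and $\int gW\lesssim\eps^n$. Dividing by $B^{n/2-1}$ gives \eqref{Bineq}.
\end{proof}

\subsection{Entropy estimate}

We now fix the exponents. With $b$, $\kappa$ and $n_*$ as above, let $a=2b+6$, and choose even integers
\[
n_0\ge\max(4a,1/\kappa),\qquad n_1\ge2n_0(4n_*+10).
\]
Set $Y_i=\int f_i\jx^{n_0}$, $H=\sum_iH_i$ and $I=\sum_iI_i$. In the setting of part 2 of Theorem~\ref{main}, consider the conditions
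\begin{equation}\label{boot}
|Z_i-z_i|\le\delta ,\qquad H_i\le\eps ,\qquad Y_i\le\eps^{-1/2},\qquad m\le\eps^{n_1/2}.
\end{equation}

\begin{prop}\label{key}
There exists $c_0>0$ with the following property. Assume that, on $(0,T_*]$, conditions \eqref{boot} hold for all $i$, and that $\eps\le1$, $\nu t^2\le1$ and $t\,\eps^{1/8}\le c_0$. Assume also that $H(t)\to0$ as $t\to0$. Then, on $(0,T_*]$,
\begin{equation}\label{Hest}
H(t)+\int_0^tI(\tau)\,\frac{d\tau}\tau\lesssim e^{Ct}\eps^{4+2s}.
\end{equation}
\end{prop}

\begin{proof}
The centres are $3\delta$-separated and $\nu\min(t,1)\ge\eps^4$. Also $H_iY_i\le\eps^{1/2}$. So Proposition~\ref{sing} and \eqref{e3} give
\begin{equation}\label{cons}
S_{n_0}\lesssim\eps^{10},\qquad\int|w_i|\jx^a\lesssim\sqrt H ,\qquad\int f_i\jx^a\lesssim1 .
\end{equation}
In particular $|Z_j'|\lesssim1$ by \eqref{Z}.

We fix $i$ and first expand $E_i$. Let
\[
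\Psi=\sum_{j\ne i}\alpha_j\,(k^\flat*g_{\nu t})(\cdot-Z_j),\qquad
P(t,\xi)=\sum_{2\le|\lambda|\le5}\eps^{|\lambda|-2}\,\partial^\lambda\Psi(t,Z_i)\,\frac{\xi^\lambda}{\lambda!}.
\]
The numbers $\partial^\lambda\Psi(t,Z_i(t))$ are bounded, and so are their time derivatives. Moreover $\|\nabla(F_i^\flat-J\nabla\Psi)\|_\infty\lesssim\sum_j\|w_j\|_1\lesssim\sqrt H$. By Taylor's formula,
\begin{equation}\label{E}
E_i=t\,\big(J\nabla P+c+r+e\big),
\end{equation}
where
\[
c=\eps^{-1}\big(F_i^\flat(Z_i)-Z_i'\big),\qquad e=\eps^{-1}F_i^\sharp(Z_i+\eps\xi),
\]
and $r$ is divergence-free with $|r|\lesssim(\eps^4+\sqrt H)\jx^5$. By \eqref{Z} and \eqref{cons}, $|c|\lesssim1$ and $\|e\|_{L^2(f_i)}\lesssim\eps^9$.

Insert \eqref{E} into \eqref{Hid}. Using $\int\xi f_i=0$, $\xi\cdot J\nabla P=-DP$ and \eqref{cons}, we obtain
\begin{equation}\label{Hi}
t\,H_i'+I_i\le-\frac t2\int w_i\,DP+C\,t\,\big(\eps^4\sqrt H+H+\eps^9\big).
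\end{equation}
To cancel the first term on the right, set
\[
\varphi=-\frac{\eps^{2+s}}{2\alpha_i}\,\cQ P ,\qquad\Gamma_i=\int w_i\,\varphi .
\]
The function $\varphi$ and its first two space derivatives are $\lesssim\eps^{2+s}\jx^b$, and $|t\,\partial_t\varphi|\lesssim(1+t)\,\eps^{2+s}\jx^b$. In particular $|\Gamma_i|\lesssim\eps^{2+s}\sqrt H$. We now estimate the four terms of \eqref{Cid}.
\begin{itemize}
\item By \eqref{cons}, the first term is $\lesssim(1+t)\,\eps^{2+s}\sqrt H$.

\item In the second term, the leading Gaussian contribution vanishes by part 3 of Proposition~\ref{adj}:
\[
\int G\,(J\nabla P+c)\cdot\nabla\varphi=\frac12\int G\,\varphi\,(c\cdot\xi-DP)=0 .
\]
What remains is
\[
t\int w_i\,(J\nabla P+c+r)\cdot\nabla\varphi+t\int G\,r\cdot\nabla\varphi+t\int f_i\,e\cdot\nabla\varphi ,
\]
which is $\lesssim t\,\eps^{2+s}(\sqrt H+\eps^4)$.

\item We have $R_i\cA\varphi=-\frac t2P$ up to radial and linear functions, and $\int\xi w_i=0$. So the third term equals $+\frac t2\int w_i\,DP$.

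\item By \eqref{sym} and \eqref{e4}, the fourth term is $\lesssim t\,(H+\eps^{1/8}I)$.
\end{itemize}
Add these estimates to \eqref{Hi} and sum over $i$. Since $s<2$ and $\eps\le1$,
\[
t\frac d{dt}\Big(H+\sum_i\Gamma_i\Big)+I\lesssim(1+t)\,\eps^{2+s}\sqrt H+tH+t\,\eps^{1/8}I+t\,\eps^{4+2s}.
\]
For $C_1$ large, $\cE=H+\sum_i\Gamma_i+C_1\eps^{4+2s}$ satisfies $\cE\ge H/2$. Using $H\le I$ and Young's inequality, and taking $c_0$ small, we get
\[
\cE'+\frac I{2t}\le C\,\cE+C\,\frac{(1+t)^2}t\,\eps^{4+2s}.
\]
Since $\cE\to0$ as $t\to0$, Gronwall's lemma gives \eqref{Hest}.
\end{proof}

\section{Main results}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
Choose $\delta\le1$ such that $|x_i-x_j|\ge5\delta$ for $i\neq j$, and let $\eta\le\delta/8$. In this proof constants may depend on $\nu$, but not on $\eta$ or on the initial densities.

Let $t_\eta\le1$ be the largest time such that $|Z_i-x_i|\le\delta$ for all $i$ and $S_1\le1$ on $[0,t_\eta]$. At $t=0$ we have $S_1=0$, so $t_\eta>0$. On this interval $|Z_i'|\lesssim1$, and $|F_i|\lesssim1$ on $B(Z_i,\delta)$.

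Apply Proposition~\ref{mom} with $W=\chi^n$, where $\chi$ is smooth, radial and nondecreasing, vanishes on $B(0,\delta/2)$ and equals $1$ outside $B(0,\delta)$. Then $B(0)=0$ and $B'\lesssim t^{-s/2}+\sqrt B$, so $B\lesssim t^{1-s/2}$. Since $n$ is arbitrary, $m\lesssim t^p$ for every $p$. By Proposition~\ref{sing}, $S_n\lesssim t$ on $[0,t_\eta]$ for every $n$. As $|Z_i-x_i|\le\eta+Ct$, it follows that $t_\eta\ge t_*$ for some $t_*>0$ independent of $\eta$.

Now apply Proposition~\ref{mom} with $W=|x|^n$ on $[0,t_*]$, where $\|F_i\|_{L^n(\rho_i)}\lesssim1$. We obtain
\[
\int|x-x_i|^n\rho_i^\eta\lesssim\big(\eta^2+t^{1-s/2}\big)^{n/2},\qquad0\le t\le t_* .
\]
For $t\ge t_*$ the velocity is bounded uniformly in $\eta$, by \eqref{apriori} and \eqref{uinf}, so all moments stay locally bounded in time. Together with the bounds on derivatives, this shows that $\rho_i^\eta$ and its time derivatives are bounded in the Schwartz space, locally uniformly in $t>0$. By the Arzel\`a-Ascoli theorem a subsequence converges. The limit solves \eqref{sys} and satisfies \eqref{class} with $\beta=(2-s)/4$.
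\end{proof}

\subsection{Inviscid limit}

We shall use the following consequence of the Cauchy-Schwarz inequality, valid because $s<2$:
\begin{equation}\label{CS}
\int_0^t\eps(\tau)^{-s}\sqrt{I(\tau)}\,d\tau\lesssim t\,\eps(t)^{-s}\Big(\int_0^tI(\tau)\,\frac{d\tau}\tau\Big)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
{\bf Step 1.} We show that \eqref{boot} holds for small $t$. In this step only, $O(\cdot)$ refers to the limit $t\to0$, with constants depending on $\nu$ and on the solution.

By \eqref{class}, $Z_i\to x_i$ and $m=O(t^p)$ for every $p$. By Proposition~\ref{sing}, $S_{n_0}=O(t^p)$ for every $p$. By \eqref{sym},
\[
\frac d{dt}\int|x-Z_i|^2\rho_i=2d\nu+2\int\rho_i\,(x-Z_i)\cdot F_i=O(1).
\]
Hence $\int f_i|\xi|^2=O(1)$. Since $f_i$ is bounded, $H_i=O(1)$. Next, \eqref{Hid} gives
\[
t\,H_i'+I_i=\frac t{2\eps}\int w_i\,\xi\cdot\big(F_i^\flat(Z_i+\eps\xi)-F_i^\flat(Z_i)\big)+O(t^2).
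\]
By \eqref{e1}, the first term on the right is at most $Ct(\sqrt{I_i}+I_i)$. For small $t$ we deduce
\[
t\,H_i'+\tfrac12I_i\le O(t^2).
\]
As $H_i\le I_i$, this gives $(t^{1/2}H_i)'\le O(t^{3/2})$. Hence $H=O(t^2)$, and then $\int_0^tI\,d\tau/\tau=O(t^2)$.

Apply Proposition~\ref{mom} with $W=|x|^{n_0}$. By \eqref{Z} and the Lipschitz bound on $F_i^\flat$, the norm in \eqref{Bineq} is $\lesssim\sqrt B+S_{n_0}$. By \eqref{class}, $B\to0$ as $t\to0$. With \eqref{CS} and Gronwall's lemma we get $B=O(t)$, that is $Y_i=O(1)$. Thus all the inequalities in \eqref{boot} are strict for small $t$.

\medskip\noindent
{\bf Step 2.} Let $T_*\in(0,T]$ be the largest time such that \eqref{boot} holds on $(0,T_*]$. If the constant in the condition $\nu\le C^{-1}e^{-CT}$ is large enough, Proposition~\ref{key} applies. So \eqref{cons} and \eqref{Hest} hold on $(0,T_*]$, and \eqref{CS} gives
\begin{equation}\label{Iint}
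\int_0^t\eps^{-s}\sqrt I\,d\tau\lesssim e^{Ct}\eps^2 .
\end{equation}

We apply Proposition~\ref{mom} with two weights. The first is $W=|x|^{n_0}$. The second is $W=\vartheta^{n_1/2}$, where $\vartheta$ is smooth, radial and nondecreasing, equals $|x|^2$ on $B(0,\delta/2)$ and is constant outside $B(0,\delta)$. By \eqref{Z} and \eqref{cons},
\[
|F_i-Z_i'|\lesssim|x-Z_i|+\eps+|F_i^\sharp| .
\]
For both weights, $|x|^n\lesssim W$ on $\operatorname{supp}\nabla W$. For the second weight, $U$ lies in the closed ball of centre $Z_i$ and radius $\delta$, where $|F_i^\sharp|\le S_{n_0}$. So in both cases the norm in \eqref{Bineq} is $\lesssim\sqrt B+\eps+S_{n_0}\lesssim\sqrt B$, and
\[
B'\lesssim\nu+\eps^{-s}\sqrt I+B ,\qquad B(0+)=0 .
\]
By \eqref{Iint}, $B\lesssim e^{Ct}\eps^2$. The two weights thus give
\begin{equation}\label{Ym}
Y_i\lesssim e^{Ct},\qquad m\lesssim e^{Ct}\eps^{n_1}.
\end{equation}

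Finally, expand $K^\flat(x-y)$ around $Z_i-Z_j$ in \eqref{Z}. The first-order terms integrate to zero, so \eqref{cons} gives
\[
\Big|Z_i'-\sum_{j\ne i}\alpha_jK^\flat(Z_i-Z_j)\Big|\lesssim\eps^2 .
\]
The field $K^\flat$ is Lipschitz, and $K^\flat(z_i-z_j)=K(z_i-z_j)$. Gronwall's lemma yields \eqref{est2} on $(0,T_*]$.

\medskip\noindent
{\bf Step 3.} We have $\eps^2\le\nu T$. If the constant in the condition on $\nu$ is large enough, then \eqref{Hest}, \eqref{Ym} and \eqref{est2} make all the inequalities in \eqref{boot} strict at time $T_*$. Hence $T_*=T$. The left-hand side of \eqref{est1} is at most $\sum_i|\alpha_i|\,\|w_i\|_1\lesssim\sqrt H$, so \eqref{est1} follows from \eqref{Hest}.
\end{proof}

\subsection{Optimality}

The strain felt by the $i$-th vortex is described by the quadratic form
\[
q_{i,t}(\xi)=\sum_{j\ne i}\alpha_j\,J\xi\cdot\nabla^2k\big(z_i(t)-z_j(t)\big)\,\xi .
\]
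For two vortices it is nonzero, unless $d=3$ and they lie on the same vertical line.

\begin{theorem}\label{opt}
In the setting of part 2 of Theorem~\ref{main}, assume that $q_{i,t_0}\ne0$ for some $i$ and some $t_0\in(0,T)$. Then there exists $c_1>0$ such that, for $\nu$ small enough, every vortex solution satisfies
\[
\sup_{0<t\le T}\Big\|\theta(t)-\sum_j\alpha_j\,g_{\nu t}(\cdot-Z_j(t))\Big\|_{L^1}\ge c_1\,\nu^{1+s/2}.
\]
\end{theorem}

\begin{proof}
Let $q=q_{i,t_0}$. Choose an interval $[t_1,t_2]\subset(0,T)$ around $t_0$ on which $\int G\,q\,q_{i,t}$ is positive. Take $\varphi=q$ in \eqref{Cid}, divide by $t$, integrate over $[t_1,t_2]$ and let $\nu\to0$.

By \eqref{cons} and \eqref{Hest}, the left-hand side and the first term tend to zero. The fourth term is at most $C\int_{t_1}^{t_2}\eps^{-2-s}(H+I)\,dt$ by \eqref{e4}, and it also tends to zero. In the second term we use \eqref{E}. We have $\int G\,c\cdot\nabla q=0$ by parity, and $DP\to q_{i,t}$ by \eqref{est2}. Therefore
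\[
\alpha_i\int_{t_1}^{t_2}\eps^{-2-s}\int w_i\,D\cA q\;d\xi\,dt\ \longrightarrow\ -\frac12\int_{t_1}^{t_2}\!\!\int G\,q\,q_{i,t}\;d\xi\,dt\ <0 .
\]
The function $D\cA q=\Omega\,Dq-\frac12k*(G\,Dq)$ is bounded. So $\sup_{[t_1,t_2]}\|w_i\|_1$ is at least a positive multiple of $\nu^{1+s/2}$.

Restrict the $L^1$ norm in the statement to $B(Z_i,\delta)$. It is then at least $|\alpha_i|\,\|w_i\|_1$ minus a constant times $m$ and the Gaussian mass outside $B(0,\delta)$. By \eqref{Ym}, these errors are $o(\nu^{1+s/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ao} W.~Ao, J.~D\'avila, M.~del Pino, M.~Musso and J.~Wei. Travelling and rotating solutions to the generalized inviscid surface quasi-geostrophic equation. arXiv:2008.12911.

\bibitem{CL} E.\,A.~Carlen and M.~Loss. Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier-Stokes equation. \emph{Duke Math. J.} 81 (1995).

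\bibitem{CGM} G.~Cavallaro, R.~Garra and C.~Marchioro. Long time localization of modified surface quasi-geostrophic equations. arXiv:2004.11183.

\bibitem{CS} S.~Ceci and C.~Seis. On the dynamics of vortices in viscous 2D flows. arXiv:2203.07185.

\bibitem{GG} I.~Gallagher and Th.~Gallay. Uniqueness for the two-dimensional Navier-Stokes equation with a measure as initial vorticity. \emph{Math. Ann.} 332 (2005).

\bibitem{Ga} Th.~Gallay. Interaction of vortices in weakly viscous planar flows. \emph{Arch. Ration. Mech. Anal.} 200 (2011).

\bibitem{GS} Th.~Gallay and V.~\v{S}ver\'ak. Arnold's variational principle and its application to the stability of planar vortices. \emph{Anal. PDE} 17 (2024).

\bibitem{GW} Th.~Gallay and C.\,E.~Wayne. Global stability of vortex solutions of the two-dimensional Navier-Stokes equation. \emph{Comm. Math. Phys.} 255 (2005).

\bibitem{GR} C.~Geldhauser and M.~Romito. Point vortices for inviscid generalized surface quasi-geostrophic models. arXiv:1812.05166.

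\bibitem{GCR} L.~Godard-Cadillac and A.~Roy. Local well-posedness for a moving rigid region in Surface Quasi-Geostrophic equations. arXiv:2605.23289.

\bibitem{Gr} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975).

\bibitem{Mae} Y.~Maekawa. Spectral properties of the linearization at the Burgers vortex in the high rotation limit. \emph{J. Math. Fluid Mech.} 13 (2011).

\bibitem{Mar} C.~Marchioro. On the inviscid limit for a fluid with a concentrated vorticity. \emph{Comm. Math. Phys.} 196 (1998).

\bibitem{MP} C.~Marchioro and M.~Pulvirenti. Vortices and localization in Euler flows. \emph{Comm. Math. Phys.} 154 (1993).

\bibitem{Ng} T.\,T.~Nguyen. From Navier--Stokes to point vortex dynamics without asymptotic expansions. arXiv:2612.38203.

\bibitem{Ro} M.~Rosenzweig. Justification of the point vortex approximation for modified surface quasi-geostrophic equations. arXiv:1905.07351.

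\bibitem{Sc} S.~Schochet. The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation. \emph{Comm. Partial Differential Equations} 20 (1995).

\end{thebibliography}

\end{document}
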